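\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Om}{\widehat{\Omega}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\mathrm{vol}}

\title[Canonical surfaces of maximal degree]{Canonical surfaces of maximal degree in $\PP^4$ and $\PP^5$}
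\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a surface of general type with $p_g=6$ which is embedded in $\PP^5$ by its canonical system and has degree $63$, and a surface with $p_g=5$ whose canonical map is a birational morphism onto a surface of degree $54$ in $\PP^4$. By the Bogomolov--Miyaoka--Yau inequality both degrees are the largest possible. The earlier records were $56$ and $48$ for birational canonical maps, and $24$ for canonical embeddings in $\PP^5$.

Both surfaces are ball quotients, obtained by $2$-adic uniformization from one lattice. The first is a cyclic cover of degree $7$ of a fake projective plane. The proofs require no machine computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and known results on canonical surfaces of high degree}

Let $S$ be a minimal complex surface of general type, with canonical map $\Phi: S\dashrightarrow \PP^{p_g-1}$ and canonical image $\Sigma$.

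\begin{defin}
Following \cite{SIP}, the {\bf canonical degree} $d$ of $S$ is $\deg\Sigma$ when $\dim\Sigma=2$, and $0$ otherwise. One calls $S$ a {\bf canonical surface} when $\Phi:S\dashrightarrow\Sigma$ is birational.
\end{defin}

The Bogomolov--Miyaoka--Yau inequality gives
\begin{equation}\label{BMY}
d\le K_S^2\le 9\chi(\hol_S)\le 9(p_g+1),
\end{equation}
so $d\le 54$ for $p_g=5$ and $d\le 63$ for $p_g=6$. Catanese raised the following two problems in \cite{Ellia} and \cite{SIP}.

\begin{question}\label{q1}
How large can $d$ be when $p_g$ is given, and notably when $p_g$ is small?
\end{question}

\begin{question}\label{q2}
How large can $d=K_S^2$ be when $p_g=6$ and $\Phi$ is an embedding?
\end{question}

The value $p_g=6$ is the first for which the embedding problem is of interest: for smaller $p_g$ a canonically embedded surface is a complete intersection of degree $5$, $8$ or $9$ \cite{AMS}.

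For $p_g=5,6$ the best result on question \ref{q1} known to us is the main theorem of \cite{SIP}. It provides surfaces isogenous to a product with $d=48$ and $d=56$, that is $d=8(p_g+1)$, and their canonical maps are not injective. Canonical embeddings in $\PP^5$ were found in degrees $11$ to $17$ in \cite{AMS}, in degree $18$ in \cite{KK}, and in degree $24$ in \cite{Ellia} (with $q=0$) and \cite{Ces} (with $q=3$).

Equality throughout \eqref{BMY} requires a regular ball quotient whose canonical system is free and birational. The ball quotients with $p_g=4$ and $p_g=6$ of \cite{BC} have base points. In a related direction, Rito \cite{Rito} used the equations of a fake projective plane to find a cover with $p_g=3$ whose canonical map has the maximal degree $36$ over $\PP^2$.

We prove the following results.

\medskip
{\bf Theorem \ref{main6}.} {\em There is a surface with $p_g=6$, $q=0$, $K^2=63$ whose canonical map is an embedding in $\PP^5$. It is an unramified cyclic cover of degree $7$ of a fake projective plane.}

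\medskip
{\bf Theorem \ref{main5}.} {\em There is a surface with $p_g=5$, $q=0$, $K^2=54$ whose canonical map is a finite birational morphism onto a surface of degree $54$ in $\PP^4$.}

\begin{cor}
The maximal canonical degree is $54$ for $p_g=5$ and $63$ for $p_g=6$. The maximal degree of a surface with $p_g=6$ embedded by its canonical system is $63$.
\end{cor}

This settles question \ref{q2}, and question \ref{q1} for $p_g=5,6$. We do not treat other values of $p_g$. Nor do we decide whether a surface isogenous to a product can be canonically embedded in $\PP^5$, which is a further question of \cite{SIP}.

We use $2$-adic uniformization, as in Mumford's construction of a fake projective plane \cite{Mum}. The lattice is due to Cartwright, Mantero, Steger and Zappa \cite{CMSZ}, and was applied to fake projective planes in \cite{IK} and \cite{KO}. Uniformization by groups with torsion appears in \cite{AK}, and line bundles on fake projective planes were studied through the special fibre in \cite{Fakh}. Our cover of degree $7$ is modelled on the first covering of Drinfeld's tower \cite{Dr}, whose Kummer description is given in \cite{Jun}; we construct it directly.

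Section 2 describes the lattice. In section 3 we determine modulo $2$ the six canonical forms of the cover, one coefficient requiring a calculation modulo $4$. In section 4 we compare points by means of a torus torsor over the integral model. This proves that $\Phi$ is an embedding except possibly inside finitely many residue classes, where we conclude by a weighted expansion. Section 5, on the case $p_g=5$, depends only on section 2.

We fix an isomorphism $\overline{\QQ}_2\cong\CC$, through which surfaces over $\QQ_2$ yield complex surfaces. The letter $\zeta$ denotes a primitive cube root of unity, in $\overline\QQ_2$ or in $\FF_4$.

\section{The $2$-adic plane and a lattice acting on it}

\subsection{The components of the special fibre}
Let $B$ be the blow up of $\PP^2_{\FF_2}$ in its seven rational points $p$, with exceptional curves $E_p$. The {\bf boundary} of $B$ is the union of the $E_p$ and of the strict transforms of the seven rational lines; its complement is the {\bf interior}. The $21$ nodes of the boundary are the flags $(p,\ell)$.

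Let $H$ be the class of a line and $H':=3H-\sum E_p$. The class $aH+bH'$ has degree $a$ on the seven lines and $b$ on the $E_p$. We write its sections as forms of degree $a+3b$ in $\bx=(x,y,z)$ having multiplicity $\ge b$ at the seven points. Since $\FF_2^*=\{1\}$, isomorphisms of line bundles on $B$, or on a boundary curve, are unique, and a section has a well defined value in $\FF_2$ at each flag. The value at $(p,\ell)$ is that of the Taylor term of degree $b$ at $p$ in the direction $\ell$.

Put $\sigma(x,y,z):=(z,x,y)$ and consider the $\sigma$-invariant forms
\begin{gather*}
w:=x+y+z,\qquad u:=x^2+y^2+z^2-xy-yz-zx,\\
\Delta:=(x-y)(y-z)(z-x),\qquad F:=w\,\Delta\,xyz .
\end{gather*}
Modulo $2$, $F$ is the product of the seven lines, and the invariant cubic
$$\delta:=w^3+x^2y+y^2z+z^2x$$
is, like $u$ and $\Delta$, a binary form in $x-y,\ y-z$. We lift $\delta$ to an invariant binary form over $\ZZ_2$. Over $\FF_4$, with $U=x+\zeta y+\zeta^2z$ and $V=x+\zeta^2y+\zeta z$, we have
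\begin{equation}\label{UV}
u=UV,\qquad \Delta=U^3+V^3,\qquad \delta=\zeta^2U^3+\zeta V^3 .
\end{equation}
So modulo $2$ the ring of $\sigma$-invariants is generated by $w,u,\Delta,\delta$, and
\begin{equation}\label{rel2}
\delta^2+\delta\Delta+\Delta^2=u^3,\qquad xyz=w^3+wu+\Delta .
\end{equation}

\begin{lemma}\label{values}
Let $0\le a,b\le2$ and $a+b\le 3$. A section of $aH+bH'$ vanishing at all flags is zero, except for $(a,b)=(1,2)$, when it is a scalar multiple of $F$.
\end{lemma}
\begin{proof}
Each boundary curve contains three flags, so the form is divisible by $F$. Its degree is less than $7$ unless $(a,b)=(1,2)$.
\end{proof}

We recall the following facts from \cite[\S1]{Mum}. There is a regular formal scheme $\Om$ over $\ZZ_2$, with an action of $PGL_3(\QQ_2)$, whose generic fibre is $\PP^2$ minus the $\QQ_2$-rational lines. Its special fibre is reduced with normal crossings, and all its components are isomorphic to $B$. Its dual complex is the Bruhat--Tits building, which is simply connected.

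We identify $B$ with the component of the vertex $v_0=[\ZZ_2^3]$. Along $B$, the scheme $\Om$ is obtained from $\PP^2_{\ZZ_2}$ by blowing up the seven points, and then the seven lines, of the special fibre. The other component through $E_p$ belongs to the lattice $\ZZ_2p+2\ZZ_2^3$. The {\bf type} of the vertex $gv_0$ is $-\val(\det g)\in\ZZ/3$. Thus the curves $E_p$ of a component of type $i$ are glued to lines of components of type $i+1$.

Suppose that a subgroup preserves types and acts freely on the vertices, with $n<\infty$ orbits. Then the quotient of $\Om$ is the completion of a regular projective scheme over $\ZZ_2$. Its relative dualizing sheaf $\omega$ is ample and restricts to $H+H'$ on each of the $n$ components. Its generic fibre is a smooth, geometrically connected surface with
\begin{equation}\label{inv}
K^2=9n,\qquad \chi(\hol)=n .
\end{equation}

\subsection{The lattice}
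Let $\pi\in\ZZ_2$ be the root of $2\pi^2+\pi+2=0$; it satisfies $\pi\equiv6\pmod 8$. Use the basis $(1,1,1)$, $(1,0,-1)$, $(0,-1,1)$ of $\ZZ_2^3$, that is, coordinates $\alpha,\beta,\gamma$ with $x=\alpha+\beta$, $y=\alpha-\gamma$, $z=\alpha-\beta+\gamma$. In this basis we have $\sigma$, and we define three matrices of determinant $-\pi$, as follows:
$$\sigma=\begin{pmatrix}1&0&0\\0&-1&1\\0&-1&0\end{pmatrix},\qquad
N_O=\begin{pmatrix}-\pi&0&0\\0&1&0\\0&0&1\end{pmatrix},$$
$$N_P=\begin{pmatrix}-1&0&0\\0&0&-\pi\\0&1&0\end{pmatrix},\qquad
N_Q=\frac13\begin{pmatrix}\pi+1&0&1-\pi\\-3&-3&1-2\pi\\-3\pi&-3&2-\pi\end{pmatrix}.$$
The matrix $N_O$ commutes with $\sigma$, and the equation of $\pi$ gives
\begin{equation}\label{rels}
N_P^2N_O=-\pi,\qquad N_Q^3=-\pi,\qquad (\sigma N_Q\sigma^{-1})N_QN_P=-\pi .
\end{equation}
(The last relation says that $(\sigma^{-1}N_Q)^2$ has rows $(\pi,0,0),(0,1,\pi),(0,0,\pi)$.) In the coordinates $x,y,z$ one finds
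\begin{equation}\label{Nmod}
\begin{gathered}
N_O\bx\equiv(y+z,\ z+x,\ x+y),\qquad N_P\bx\equiv(w,x,x)\pmod 2,\\
N_Q\bx\equiv(2x-y-z,\ 2x+z,\ 2x+2z)\pmod 4 .
\end{gathered}
\end{equation}
From the last formula and from $\Delta=(\beta+\gamma)(\beta-2\gamma)(\gamma-2\beta)$ we get, modulo $4$,
\begin{equation}\label{Dmod}
\Delta(N_O\bx)\equiv\Delta,\qquad \Delta(N_P\bx)\equiv2(y+z)^2(x+y),\qquad \Delta(N_Q\bx)\equiv z(y+2z)(y-z).
\end{equation}

The rational points of $\PP^2_{\FF_2}$ are $O=(1,1,1)$, $P_1=(0,1,1)$, $Q_1=(1,0,0)$ and their translates $P_{i+1}=\sigma P_i$, $Q_{i+1}=\sigma Q_i$. The lines are $\ell_0=\{w=0\}$, $\ell_1=\{y=z\}$, $\ell_1'=\{x=0\}$ and the translates $\ell_2,\ell_3,\ell_2',\ell_3'$. Set $N_{P_1}=N_P$, $N_{Q_1}=N_Q$ and $N_{\sigma p}=\sigma N_p\sigma^{-1}$.

Modulo $2$ the kernel of $N_p$ is $p$, and the images of the $N_p$ are the seven lines. Hence $N_p$ carries the other component through $E_p$ onto $B$, and it carries the triple point $(p,\ell)$ to the flag
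$$\rho(p,\ell):=(N_p\ell,\ \operatorname{im}N_p).$$
The flags fall into seven $\sigma$-orbits, the {\bf classes} $1,\dots,7$, represented by
\begin{gather*}
f_1=(O,\ell_1),\quad f_2=(P_1,\ell_0),\quad f_3=(P_1,\ell_1),\quad f_4=(P_1,\ell'_1),\\
f_5=(Q_1,\ell_1),\quad f_6=(Q_1,\ell_2'),\quad f_7=(Q_1,\ell_3').
\end{gather*}
By \eqref{Nmod}, $\rho$ acts as follows:
\begin{equation}\label{rho}
f_1\mapsto f_2\mapsto f_3\mapsto f_1,\qquad f_4\mapsto f_5\mapsto\sigma f_6\mapsto f_4,\qquad f_7\mapsto f_7 .
\end{equation}

The relations \eqref{rels} and their $\sigma$-conjugates form the triangle presentation B.3 of \cite{CMSZ}; compare \cite[\S2]{KO}. The next lemma is therefore known, and we include the standard argument for our matrices.

\begin{lemma}\label{lattice}
The group $G\subset PGL_3(\QQ_2)$ generated by the $N_p$ acts simply transitively on the vertices. The relations \eqref{rels} and their $\sigma$-conjugates are defining relations for it.
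\end{lemma}
\begin{proof}
The $14$ neighbours of $gv_0$ are the vertices $gN_p^{\pm1}v_0$. So edge paths starting at $v_0$ correspond bijectively to words in the $N_p^{\pm1}$, and backtracking corresponds to cancellation. By \eqref{rho}, the words going around a triangle are the left hand sides of \eqref{rels}, up to inversion, cyclic permutation and conjugation by $\sigma$. As the building is simply connected, every word fixing $v_0$ is a consequence of these relations.
\end{proof}

Put $\Gamma:=G\rtimes\langle\sigma\rangle$; the stabilizer of $v_0$ in $\Gamma$ is $\langle\sigma\rangle$. We write $G^+$ and $\Gamma^+$ for the subgroups preserving types.

\section{A surface with $p_g=6$ and its canonical forms}

\subsection{The construction}
Let $\sZ$ be the projective scheme defined by $\Om/G^+$. Its special fibre $\sZ_0$ has three components $B_i$, $i\in\ZZ/3$, which we identify with $B$ by means of $G$. They are permuted cyclically by $G/G^+$, and $\sigma$ acts on each of them in the standard way. The flag $f$ of $B_i$ is the flag $\rho(f)$ of $B_{i+1}$.

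An element of $\Gamma^+$ fixing a point of the generic fibre of $\Om$ stabilizes a simplex, hence fixes a vertex, hence is conjugate to a power of $\sigma$. But the eigenvectors of $\sigma$ lie on $\QQ_2$-rational lines. So $\sigma$ acts freely on $\sZ_{\QQ_2}$, and by \eqref{inv}
$$X:=\sZ_{\QQ_2}/\langle\sigma\rangle$$
is a smooth surface with $K_X$ ample, $K_X^2=9$ and $\chi(\hol_X)=1$.

For $m=(m_0,m_1,m_2)\in\ZZ^3$, the bundles $m_iH+m_{i+1}H'$ on the $B_i$ have matching degrees on the double curves. They glue uniquely to a line bundle on $\sZ_0$, said to be of {\bf multidegree} $m$. The sheaf $\omega$ has multidegree $\theta:=(1,1,1)$, and $\hol(B_0),\hol(B_1),\hol(B_2)$ have multidegrees
$$\tau_0=(-1,-2,3),\qquad\tau_1=(3,-1,-2),\qquad\tau_2=(-2,3,-1).$$

\begin{lemma}\label{root}
Let $L$ be a line bundle on $\sZ$ whose restriction to $\sZ_0$ is a seventh power. Then there is a pair $(M,\ M^7\cong L)$, unique up to a unique isomorphism. The same holds with $\sZ_0\subset\sZ$ replaced by $B$ and the completion of $\Om$ along $B$.
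\end{lemma}
\begin{proof}
On $\sZ_0$ and on $B$ the Picard group is torsion free and the only unit is $1$. Since $7$ is invertible, such pairs lift uniquely through nilpotent thickenings. For $\sZ$ we conclude by Grothendieck's existence theorem.
\end{proof}

As $3\tau_0+\tau_1=7(0,-1,1)$, we obtain a line bundle $M$ with $M^7\cong\hol(3B_0+B_1)$. By uniqueness it is $\sigma$-linearized. The multidegrees of $\omega,\hol(B_0),M$ form a basis of
$$\Lambda:=\{m\in\ZZ^3\mid m_0+m_1+m_2\equiv0 \bmod 3\}.$$
For $m\in\Lambda$ let $L(m)$ be the corresponding tensor product of powers of these three bundles. By a {\bf section of multidegree} $m$ we shall mean a $\sigma$-invariant section of $L(m)$ on $\sZ$. The components $B_i$ are cut out by sections $t_i$ of multidegree $\tau_i$, with
$$t_0t_1t_2=2 .$$

The bundle $M$ descends to a $7$-torsion bundle on $X$. This is nontrivial, since $(0,-1,1)$ is not in the span of the $\tau_i$. It defines a geometrically connected unramified cover $S\to X$ of degree $7$, with
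\begin{equation}\label{S}
K_S^2=63,\qquad\chi(\hol_S)=7,\qquad H^0(K_S)=\bigoplus_{j\in\ZZ/7}H^0(X,K_X\otimes M^j).
\end{equation}
For $j\ne0$, Riemann--Roch gives $h^0(K_X\otimes M^j)\ge1$.

If $\sum m_i=3$, then $L(m)$ induces $K_X\otimes M^j$ on $X$, where $2j\equiv m_0+2m_1+4m_2\pmod 7$. The six permutations of $(0,1,2)$ give the six nonzero values of $j$.

\subsection{The canonical forms modulo $2$}
Define over $\FF_2$
$$h:=w(u^2+w\delta),\qquad k_0:=w^2\big((w^2+u)\delta+w^2\Delta\big),\qquad k:=k_0+F .$$

\begin{prop}\label{table}
We have $p_g(X)=0$, $p_g(S)=6$ and $q(S)=0$. A basis of $H^0(K_S)$ is given by sections $a_i,b_i$ with the following multidegrees and restrictions.
$$\begin{array}{c|cccccc}
&a_0&b_1&a_1&b_2&a_2&b_0\\ \hline
m&(1,0,2)&(2,0,1)&(2,1,0)&(1,2,0)&(0,2,1)&(0,1,2)\\ \hline
B_0&w&w^2&h&k&\Delta^2&\Delta\\
B_1&\Delta^2&\Delta&w&w^2&h&k\\
B_2&h&k&\Delta^2&\Delta&w&w^2
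\end{array}$$
In the same notation, $t_i,t_{i+1},t_{i+2}$ restrict on $B_i$ to $0,1,F$.
\end{prop}

\begin{proof}
The assertion on the $t_i$ is clear. Let $\varphi_n$ be the value of a section of multidegree $\theta$ at the flags of class $n$ of $B_0$. The values at the three flags of any boundary curve add up to zero. From $E_O$, $\ell_0$, $E_{P_1}$, $\ell_1$, $E_{Q_1}$ we get $\varphi_1=\varphi_2=0$ and $\varphi_3=\varphi_4=\varphi_5=\varphi_6+\varphi_7$. The curve $E_O$ of $B_1$ gives $\varphi_3=0$, and the curve $E_{P_1}$ of $B_1$ gives $\varphi_1+\varphi_2+\varphi_6=0$. So all values vanish, and by lemma \ref{values} the section is divisible by $2$. Hence $p_g(X)=0$.

The forms $h$ and $k_0$ have multiplicity $3$ at $O$. Their initial terms are $w$ and $w^2$ at $P_1$, and $y$ and $y^2$ at $Q_1$. So the classes of the flags at which our forms vanish are
\begin{equation}\label{zeros}
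w,w^2:\ \{2,3,4\};\qquad h,k_0,k:\ \{1,2,6\};\qquad \Delta,\Delta^2:\ \{1,3,5\}.
\end{equation}
By \eqref{rho}, $\rho$ maps the second set to the first, and the first to the third.

Choose sections $a_0,b_0$ of the stated multidegrees which are not divisible by $2$. The only nonzero invariant sections of $H$ and $H'$ are $w$ and $\Delta$. All triple points lie on $B_0$, so the restriction to $B_0$ determines the values at all flags of $B_1$ and $B_2$. By lemma \ref{values}, $a_0$ is as in the table, and $b_0$ restricts on $B_0,B_1,B_2$ to
\begin{equation}\label{lk}
\bar\lambda\Delta,\qquad\bar\lambda k_0+\kappa F,\qquad\bar\lambda w^2,\qquad\text{where } (0,0)\neq(\bar\lambda,\kappa)\in\FF_2^2 .
\end{equation}
Lemma \ref{mod4} below shows that $\kappa=\bar\lambda$, so both are $1$. We define the other four sections by pulling back under $G/G^+$, which permutes the bundles by lemma \ref{root}.

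In each of the six multidegrees, all sections not divisible by $2$ thus have the same reduction. So the module of sections has rank one, and we conclude by \eqref{S}.
\end{proof}

\subsection{A calculation modulo $4$}
On the completion of $\Om$ along $B=B_0$, let $\hol(1)$ be the pull back from $\PP^2_{\ZZ_2}$, and let $\vol=x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy$. The description by blow ups shows that $F$ generates $\hol(7)(-3B_1-B_2)$, and that $\omega=\hol(4)(-B_1)\cdot\vol/F$. We identify $\hol(B_0)$ with $\hol(-7)(2B_1)$ by $t_0\mapsto 2/F$. Lemma \ref{root} then identifies $M$ with $\hol(-3)(B_1)$.

In this way a section $g$ of multidegree $m$ becomes a $\sigma$-invariant homogeneous function $\tilde g$, namely a section of $\hol(m_0+3m_1)(-m_1B_1)$. This correspondence is multiplicative and lifts our notation for sections on $B$. We have
$$\tilde t_0=2/F,\qquad \tilde t_1=1,\qquad\tilde t_2=F,\qquad g=\tilde g\,(\vol/F)^n\ \text{ if } m=n\theta .$$

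\begin{lemma}\label{mod4}
Let $b_0$ be as in \eqref{lk}, let $b_1$ be its translate, and put $f:=w^3+wu+\delta$. Then $\kappa=\bar\lambda=1$. Moreover:

i) $\tilde b_0-\lambda\Delta-2f$, as a section of $\hol(3)(-B_1)$, vanishes doubly along $B_0$ for some $\lambda\in\ZZ_2^*$;

ii) along $E_O\subset B_0$ we have $\tilde b_1/w^2\equiv1$ modulo $(t_0^2,t_1)$.
\end{lemma}

\begin{proof}
{\bf First step: crossing a double curve.}
The $7$-canonical form $b_0^7t_1^3t_2=\tilde b_0^7F^{-6}\vol^7$ is $\Gamma^+$-invariant. Its pull back under each of the seven matrices $N=N_p$ is therefore one and the same form $b_1^7t_2^3t_0$. Putting $\Xi:=F\tilde b_1$, we get
$$(\det N)^7\,\tilde b_0(N\bx)^7F(N\bx)^{-6}=2\,\Xi^7F^{-12}.$$

We read this in the completed local ring of $\Om$ at the generic point of $E_p$. This ring is regular, with parameters $s,t$ such that $st=2$, where $s$ defines $B$ and $t$ defines the other component. Choose a linear form $l$ over $\ZZ_2$ whose reduction does not vanish at $p$, and view forms as functions by putting $l=1$. Linear forms whose reduction vanishes at $p$ are then divisible by $t$.

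Let $D$ be the product of the three factors of $F$ which vanish at $p$ modulo $2$. Up to units congruent to $1$ modulo $(s,t)$, we have $F=l^4D$ and $F(N\bx)=2lD^2$. Hence $\varepsilon:=2F^2/(l^7F(N\bx))\equiv1$ modulo $(s,t)$. The local ring contains no nontrivial seventh root of unity, so
$$\Xi=\tfrac12\det N\cdot l^6\,\tilde b_0(N\bx)\,\varepsilon^{6/7}.$$
Being a square, $\varepsilon^{6/7}$ is congruent to $1$ modulo $(s^2,t^2)$. Also $\frac12\det N=-\pi/2\equiv1\pmod4$, and $\tilde b_0(N\bx)$ is divisible by $t^3$. Thus
\begin{equation}\label{cross}
\Xi\equiv l^6\,\tilde b_0(N_p\bx)\pmod{(s^2t^3,\ t^5)} .
\end{equation}

{\bf Second step: $\tilde b_0$ is a polynomial modulo $4$.}
Lift $\bar\lambda$ to $\lambda\in\ZZ_2$, and let $C$ be the restriction of $(\tilde b_0-\lambda\Delta)/2$ to $B$. It is a rational form of degree $3$ with at most simple poles along the seven lines. Write $\tilde b_0(N\bx)=\lambda\Delta(N\bx)+t^4\psi$. Then $C$ has a pole along the line $\operatorname{im}N$ exactly when $\psi$ is a unit.

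Modulo $2$, the form $w^2F$ has no Taylor term of degree $4$ at $p$. Indeed $w^2$ has no linear term, and neither has the product of the four lines missing $p$. Modulo $2$, the form $\Delta(N\bx)$ is homogeneous of degree $3$ at $p$. Since $\Xi\equiv\lambda w^2F$ modulo $s$, \eqref{cross} gives $\psi\in(s,t)$.

So $C$ is an invariant cubic form. After adjusting $\lambda$ modulo $4$, it is a combination of $w^3,wu,\delta$. Such a combination is determined by its values at $O,P_1,Q_1$, and $f$ takes the value $1$ at all three points.

{\bf Third step: a form of degree $9$.}
Let $R$ be the restriction of $(\Xi+\lambda w^2F)/2$ to $B$. It is an invariant form of degree $9$; it has no poles along the lines, because $\Xi$ and $F$ vanish along $B_2$.

At the integral points $(1,1,1)$, $(0,-1,1)$, $(1,0,0)$, the Taylor polynomials of degree $3$ of $w^2F$ are respectively $w^6\Delta/27$, $0$ and $-x^6yz(y-z)$. The remaining terms lie in $(t^5)$, since those of degree $4$ are even. Take $l=w,y,x$ at the three points and insert \eqref{Dmod} in \eqref{cross}. The error term is divisible by $s$, so it lies in $(s^2t^3,st^5)=2\,(st^2,t^4)$. Therefore, up to terms vanishing to order $4$ at the indicated point,
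\begin{equation}\label{jets}
R\equiv\begin{cases}
w^6\,C(N_O\bx)&\text{at }O,\\
y^6\big(\bar\lambda(y+z)^2(x+y)+C(N_P\bx)\big)&\text{at }P_1,\\
x^6\big(\bar\lambda z^2(y+z)+C(N_Q\bx)\big)&\text{at }Q_1 .
\end{cases}
\end{equation}

{\bf Fourth step: restriction to the line $y=z$.}
This line contains the three points. On it $N_O\bx=(x+y)P_1$, $N_P\bx=xO$ and $N_Q\bx=yQ_2$. By \eqref{jets}, $R$ restricts to $c\,x^3y^3(x+y)^3$, where $c=C(P_1)=C(O)=C(Q_2)$. Hence $C=cf$. We have
$$f(N_O\bx)=\delta,\qquad f(N_P\bx)=w^3+w^2x+x^3,\qquad f(N_Q\bx)=y^3+yz^2+z^3 .$$

Let $R'$ be the restriction of $\partial R/\partial z$ to $y=z$, a binary form of degree $8$. By invariance, the term of order $4$ of $R$ at $O$ is a multiple of $w^5u^2$, and its derivative still has order at least $4$. So \eqref{jets} gives
$$R'\equiv c\,x^6(x+y)^2 \bmod (x+y)^4,\qquad R'\equiv c\,x^2y^6\bmod x^3,\qquad R'\equiv(\bar\lambda+c)\,x^6y^2\bmod y^3 .$$
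It follows that $R'=x^2y^2(x+y)^2\big((\bar\lambda+c)x^2+c'xy+cy^2\big)$ for some $c'$. The first congruence then forces $c'=0$ and $c=\bar\lambda$.

Finally, along $E_O$ we have $\tilde b_0/t\equiv cs$ modulo $(t,s^2)$. The curve $E_O$ is the line $\ell_0$ of $B_1$, along which $k_0$ vanishes doubly and $F$ simply. Comparing with \eqref{lk}, we get $c=\kappa$. So $\kappa=\bar\lambda=c=1$, and i) holds.

Dividing \eqref{cross} for $p=O$ by $F$ gives ii) at the generic point of $E_O$. It then holds along all of $E_O$, since $(t_0^2,t_1)$ has no embedded primes.
\end{proof}

\section{A canonical embedding of degree $63$}

Let $\sT:=\operatorname{Spec}_{\sZ}\bigoplus_{m\in\Lambda}L(m)$. It is a torsor over $\sZ$ under the torus $T$ with character group $\Lambda$. Sections of multidegree $m$ are $\sigma$-invariant functions on $\sT$ of weight $m$.

By proposition \ref{table}, $a_i^2a_{i+2}-b_i^2b_{i+1}$ is homogeneous and vanishes on $B_i$. So we have three more sections
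$$c_i:=(a_i^2a_{i+2}-b_i^2b_{i+1})/t_i ,$$
where $c_0$ and $c_1$ have multidegrees $(3,4,2)$ and $(2,3,4)$. Consider the morphism
$$\Psi:=(t_i,a_i,b_i,c_i)_{i\in\ZZ/3}:\sT\to\Af^{12}_{\ZZ_2}.$$

Over $\overline\QQ_2$, the locus $t_0=t_1=1$ in $\sT/\langle\sigma\rangle$ is the total space of $K_S^{-1}$ minus the zero section. On it the $a_i,b_i$ are the canonical forms of $S$, the $c_i$ are polynomials in them, and $t_2=2$. Hence $K_S$ is very ample provided that the $a_i,b_i$ have no common zero and that the following holds:
\begin{itemize}
\item[$(*)$] over $\overline\QQ_2$, the map $\Psi$ is unramified and its nonempty fibres are $\sigma$-orbits.
\end{itemize}

\subsection{The special fibre}
Let $D_i\subset\sZ_0$ be the curve $E_O$ of $B_i$, which is the line $\ell_0$ of $B_{i+1}$. These three curves contain the triple points of classes $1,2,3$.

The sections $a_0,b_1$ do not vanish on $D_0$, and their multidegrees form a basis of $\{m\in\Lambda\mid m_1=0\}$. Near $D_0$ we may therefore normalize $a_0=b_1=1$. What remains of the multidegree is the {\bf degree} $m_1$, and sections restrict on $D_0$ to invariant binary forms of that degree. On $B_0$ one takes the Taylor term at $O$. On $B_1$ one puts $w=0$ and divides by $\Delta^{m_2}$. The two descriptions agree, because $N_O$ is the identity in the coordinates $\beta,\gamma$.

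We have $c_1=h^2w+w^4k$ on $B_0$ and $c_0=(\Delta^4h+k^2\Delta)/F$ on $B_1$. Using \eqref{rel2}, we find
\begin{equation}\label{onD}
t_2=\Delta,\qquad c_0=u^2,\qquad c_1=\delta\qquad\text{on }D_0 .
\end{equation}
We call {\bf exceptional} the two points $u=0$ of each $D_i$, and also the points of $\sT$ above them.

\begin{prop}\label{special}
i) The sections $a_i,b_i$ have no common zero on $\sZ_0$.

ii) For a point $\xi\in\sZ_0$, let $\mathcal C(\xi)\subset\Lambda\otimes\mathbb R$ be the convex cone generated by the multidegrees of those coordinates of $\Psi$ which do not vanish at $\xi$. Any two of these cones have a common interior point.

iii) Over $\overline\FF_2$ the nonempty fibres of $\Psi$ are $\sigma$-orbits, and $\Psi$ is unramified at all points of the special fibre which are not exceptional.
\end{prop}

\begin{proof}
We stratify $\sZ_0$ by the interiors of the components, the double curves minus the triple points, and the triple points. The $\sigma$-orbit of a stratum is determined by which coordinates vanish on it. Indeed, the $t_i$ tell which components contain it. On $B_0\cap B_1$, the section $a_0$ vanishes identically exactly on the curves $E_{P_i}$, and $b_0$ exactly on $E_O$. By \eqref{zeros}, the seven classes of triple points give the seven nonzero patterns of $(a_0,a_1,a_2)$. So for iii) we may treat each orbit of strata separately, and by cyclic symmetry the cases below suffice.

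In the order of the table, the multidegrees of the $a_i,b_i$ are the consecutive vertices of a regular hexagon with centre $\theta$. Any three consecutive vertices form a basis of $\Lambda$. We shall see that outside the curves $D_i$ two of the three pairs
\begin{equation}\label{pairs}
\{a_0,b_1\},\qquad\{a_1,b_2\},\qquad\{a_2,b_0\}
\end{equation}
consist of nonvanishing sections. There $\Psi$ embeds each fibre of $\sT$. So it suffices to show that the rational monomials of multidegree zero embed the stratum modulo $\sigma$.

{\em The interior of $B_0$.} Here $\sigma$ acts freely, and $a_0,b_1,a_2,b_0$ do not vanish. We have
$$\frac{t_1a_0b_0}{b_1^2}=\frac{\Delta}{w^3},\qquad\frac{t_1^3t_2a_0^7}{b_1^7}=\frac F{w^7},\qquad\frac{t_1a_1a_0^3}{b_1^4}=\frac h{w^5}.$$
With $w=1$ we recover $\Delta$, then $xyz=F/\Delta$, then $u=1+\Delta+xyz$ and $\delta=h+u^2$. These generate the invariants.

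{\em The open curves $E_{P_1}$ and $E_{Q_1}$ of $B_0$.} By \eqref{zeros}, $a_1$ and $b_0$ restrict to linear forms vanishing at two different triple points. As binary forms, $b_2=a_1^2$, $a_2=b_0^2$ and $t_2=a_1b_0(a_1+b_0)$. None of these vanishes on the open curve. The coordinate $r=a_1/b_0\neq0$ is recovered from
$$\frac{b_0b_2^2}{a_1a_2^2}=r^3,\qquad\frac{t_2a_1b_0^2}{a_2^3}=r^3+r^2 .$$

{\em The triple points of classes $4,5,6,7$.} By \eqref{zeros}, at most one of the pairs \eqref{pairs} vanishes.

{\em The complete curve $D_0$.} Above it, the locus $a_0=b_1=1$ of $\sT$ is the punctured plane with coordinates $U,V$. By \eqref{onD} and \eqref{UV} we recover $U^3$, $V^3$ and $U^2V^2$. These determine $UV$, hence the $\sigma$-orbit. The map is unramified where $UV\ne0$.

This proves i). It also proves iii), because each stratum is locally cut out, as a subscheme of $\sZ$, by some of the $t_i$.

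For ii), a point outside the $D_i$ has a cone containing two of the pairs \eqref{pairs}, hence half of the hexagon. Two such halves share a triangle, spanned by one pair and $\theta$. At a point of $D_0$ the sections $a_0,b_1$ do not vanish, and by \eqref{onD} either $t_2\ne0$ or $c_0c_1\neq0$. The identities
\begin{align*}
9\theta&=4(1,0,2)+\tfrac52(2,0,1)+3\tau_2+\big(6,0,\tfrac32\big)=3(1,0,2)+6(2,0,1)+3\tau_2,\\
11\theta&=(1,0,2)+(2,0,1)+2(3,4,2)+(2,3,4)
\end{align*}
express $\theta$ as a positive combination of vectors spanning $\Lambda\otimes\mathbb R$. So in both cases $\theta$ is an interior point of the cone. Since every cone contains $\theta$ and has nonempty interior, ii) follows.
\end{proof}

\subsection{The exceptional points}

\begin{prop}\label{exc}
Two integral $\overline\QQ_2$-points of $\sT$ which reduce to the same exceptional point and have the same image under $\Psi$ are equal. Moreover $\Psi$ is unramified at every such $\overline\QQ_2$-point.
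\end{prop}

\begin{proof}
We work near $D_0$ with the normalization $a_0=b_1=1$, and write $s=t_0$, $t=t_1$. The degrees of $s$ and $t$ are $-2$ and $-1$.

{\bf First step: an auxiliary section.} Consider the section of degree $1$
$$e:=a_1+tb_2+st_2+t^3c_0 .$$
We compute its restrictions to the three components near $D_0$.

On $B_0$, with $w=1$, we have $te=h+k+t^4c_0$. Here $h+k=u^2+u(\delta+\Delta)+\Delta^2$ by \eqref{rel2}. In view of \eqref{onD}, $e|_{B_0}\in(t^4)$.

On $B_1$ we have $s=F/\Delta^3=(w/\Delta)(1+O(s))$. Hence
\begin{equation}\label{eB1}
e|_{B_1}=w+F/\Delta^2=w^2(w^2+u)/\Delta=s^2u\Delta+O(s^3).
\end{equation}

The component $B_2$ meets $D_0$ at its flags of class $3$. There $w$ and $r:=\Delta/w$ are local coordinates, generating the ideals $(s)$ and $(t)$. The homogeneous form of $a_1+tb_2$ is $a_1b_1^2+t_1b_2a_0^2$. So on $B_2$ it equals, up to a unit,
$$\frac{\Delta^2k^2+F\Delta h^2}{w^6}=r^2\Big(\frac{k^2}{w^4}+\frac{xyz}{w}\cdot\frac{h^2}{w^2}\Big).$$
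Modulo $(w^2,r)$ the bracket is $u^2\delta^2+u^5$, which is zero by \eqref{rel2}. Thus $e|_{B_2}\in(s^2,t^3)$.

The first two computations give $e\in(s^2,st,t^4)$. The coefficient of $st$ is an invariant quartic on $D_0$, hence a multiple of $u^2$. By the third computation it vanishes at the triple points, so it is zero. Next, the coefficient of $st^2$ is an invariant quintic {\em over $\FF_2$} which vanishes at the triple points. Therefore
\begin{equation}\label{eideal}
e\in(s^2,st^2,t^4),\quad\text{and the coefficient of $st^2$ is } n\,u\Delta\text{ with }n\in\FF_2 .
\end{equation}

{\bf Second step: local coordinates.} At an exceptional point $t_2$ is a unit, so we may also normalize $t_2=1$. The slice $a_0=b_1=t_2=1$ is \'etale over $\sZ$, and \'etale locally $\sT$ is its product with $T$. It is enough to prove the proposition on this slice.

At our point $u=0$ and $\Delta=1$, so $\delta$ takes a value $\delta_0\in\FF_4\setminus\FF_2$. The function $\nu:=u/(w^2t^2)$, formed with the coordinates at $v_0$, restricts on $D_0$ to the binary form $u$. The completed local ring of the slice is
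$$A=\ZZ_2[\zeta][[s,t,\nu]]/(st-2).$$
Give $s,t,\nu$ the weights $2,1,1$; the associated graded ring is $\FF_4[s,t,\nu]$.

The stabilizer of the slice in $T$ is $\mu_3$, and each of its elements fixes our point after composition with a power of $\sigma$. The degrees $-2,-1,2$ of $s,t,\nu$ are opposite to their weights modulo $3$. Hence a $\sigma$-invariant function of degree $j$ involves only weights $\equiv-j\pmod3$.

For $g\in A$ let $g^\flat$ be the initial form of $g(s,t,\nu)-g(s,t,0)$. By \eqref{onD}, \eqref{eB1} and \eqref{eideal},
\begin{equation}\label{flat1}
c_0^\flat\equiv\nu^2,\quad c_1^\flat\equiv\nu^3\pmod{(s,t)},\qquad e^\flat=\nu\,(s^2+nst^2+n't^4),\quad n'\in\FF_4 .
\end{equation}

{\bf Third step.} We claim that
\begin{equation}\label{flat2}
b_0^\flat=\nu\,(\delta_0s^2+st^2+t^4).
\end{equation}
The monomials $b_0b_1^5/(t_1^2t_2a_0^6)$ and $t_1^3t_2a_0^7/b_1^7$ have multidegree zero. So on the slice, with $w=1$,
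$$b_0=t^2\,\frac{\tilde b_0}F\cdot\frac{\tilde b_1^5}{\tilde a_0^6},\qquad\frac{t^3}F=\frac{\tilde a_0^7}{\tilde b_1^7}\equiv1\pmod s .$$
Here we used $\tilde a_0\equiv\tilde b_1\equiv1$ modulo $s$. It follows also that $\tilde a_0^6\equiv1$ modulo $s^2$ and, by lemma \ref{mod4} ii), that $\tilde b_1\equiv1$ modulo $(s^2,st)$. Thus $\varepsilon:=\tilde b_1^5/\tilde a_0^6$ is $1$ plus a constant multiple of $st$, up to terms of weight $\ge6$.

Now lemma \ref{mod4} i) and the relation $2=st$ give
$$b_0\equiv\Big(\frac{\lambda t^2}{xyz}+sf\Big)\,\varepsilon\pmod{s^2}.$$
Up to invariant binary cubics, $27xyz$ equals $1-3u=1-3t^2\nu$, and $f$ equals $1+t^2\nu$. Such a cubic is a constant multiple of $t^3$ plus terms of weight $\geq6$. Hence the terms of $b_0$ of weight $\le5$ which involve $\nu$ are $t^4\nu+st^2\nu$ and a multiple of $s^2\nu$.

The last coefficient can be read on $B_1$. In the coordinates of $B_1$ the slice is given by $\Delta=1$, and $s=F=w+O(w^2)$. So $b_0=F+k_0=s+s^2u\delta+O(s^3)$, which proves \eqref{flat2}.

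{\bf Conclusion.} The polynomial $\delta_0Y^2+Y+1$ has no root in $\FF_4$. It is not proportional to $Y^2+nY+n'$, since $n\in\FF_2$ and $\delta_0\notin\FF_2$. So the two quadratic forms in $(s,t^2)$ occurring in \eqref{flat1} and \eqref{flat2} are coprime.

The functions $s,t$ are coordinates of $\Psi$. If the proposition failed, there would therefore be $s,t,\nu,\nu'\in\overline\QQ_2$ of positive valuation, with $st=2$, at which the divided differences
$$\frac{g(s,t,\nu)-g(s,t,\nu')}{\nu-\nu'},\qquad g=e,\ b_0,\ c_0,\ c_1,$$
all vanish. (These are power series, and $\nu=\nu'$ corresponds to a tangent vector.)

Choose $\varpi\in\overline\QQ_2$ of valuation $\min(\frac12\val s,\val t,\val\nu,\val\nu')$. The reduction $(\bar s,\bar t,\bar\nu,\bar\nu')$ of $(s/\varpi^2,t/\varpi,\nu/\varpi,\nu'/\varpi)$ is a nonzero common root of the initial forms of the four series. From $e$ and $b_0$ we get $\bar s=\bar t=0$. Then $c_0$ and $c_1$ give $\bar\nu+\bar\nu'=\bar\nu^2+\bar\nu\bar\nu'+\bar\nu'^2=0$. So $\bar\nu=\bar\nu'=0$, a contradiction.
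\end{proof}

\subsection{The embedding theorem}

\begin{thm}\label{main6}
The surface $S$ has $p_g=6$, $q=0$, $K_S^2=63$, and its canonical map is an embedding in $\PP^5$. It is an unramified cyclic cover of degree $7$ of the fake projective plane $X$.
\end{thm}

\begin{proof}
The invariants were found in \eqref{S} and proposition \ref{table}. Since $\sZ$ is proper, $|K_S|$ is free by proposition \ref{special} i). It remains to prove $(*)$.

By properness again, every $\overline\QQ_2$-point of $\sT$ is a $T$-translate of an integral point. Propositions \ref{special} iii) and \ref{exc} then show that $\Psi$ is unramified over $\overline\QQ_2$.

Take two points with the same image. After translating both, we may write them as $\xi$ and $g\xi'$, with $\xi,\xi'$ integral and $g\in T(\overline\QQ_2)$. Consider the linear form $\mu(m):=\val(m(g))$ on $\Lambda$. A coordinate $\psi$ of $\Psi$ of multidegree $m$ satisfies $\psi(\xi)=m(g)\psi(\xi')$. Hence $\mu\le0$ on the cone of the reduction of $\xi$, and $\mu\ge0$ on the cone of the reduction of $\xi'$. By proposition \ref{special} ii), $\mu=0$. So $g\xi'$ is integral too.

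By proposition \ref{special} iii), the two points have the same reduction once we apply a power of $\sigma$ to one of them. If this reduction is not exceptional, $\Psi$ is unramified there, and so the points coincide. If it is exceptional, they coincide by proposition \ref{exc}.
\end{proof}

\section{A canonical surface of degree $54$ in $\PP^4$}

\subsection{The surface and its canonical forms}
Let the generators of $\Gamma$ act on the set $J:=\{\infty\}\cup\FF_5$ by
$$\sigma\mapsto(\infty\,0\,3)(1\,2\,4),\qquad N_O\mapsto1,\qquad N_P\mapsto\iota:=(\infty\,3)(0\,1),\qquad N_Q\mapsto(\infty\,0\,2)(1\,4\,3).$$
Then $\sigma^{-1}N_Q$ acts by $j\mapsto j+1$, and $\sigma\iota$ by $j\mapsto j+2$. So the relations \eqref{rels} hold, and by lemma \ref{lattice} we get an action of $\Gamma$. The subgroup $\Gamma^+$ is transitive, since it contains $\sigma$ and $(\sigma^{-1}N_Q)^3$.

Let $\Gamma'\subset\Gamma$ be the stabilizer of $\infty$. By \eqref{rho}, every nontrivial stabilizer of a simplex in $\Gamma$ is conjugate to $\langle\sigma\rangle$ or to $\langle N_Q\rangle$. Both groups act freely on $J$, so $\Gamma'$ acts freely on the simplices.

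Let $\sY$ be the projective scheme defined by $\Om/(\Gamma'\cap\Gamma^+)$, and $S'$ its generic fibre. By \eqref{inv}, $K_{S'}^2=54$ and $\chi(\hol_{S'})=6$. The group $\Gamma'/(\Gamma'\cap\Gamma^+)\cong\ZZ/3$ acts freely on $S'$, and the quotient has $\chi=2$. By Riemann--Roch, the invariant part of $H^0(K_{S'})$ has dimension $\ge1$, and the other two eigenspaces have dimension $\ge2$.

We use the residue of a $2$-form at a chamber of the building \cite{ST}, \cite{dS}. Near the corresponding triple point, $\Om$ is given by $t_0t_1t_2=2$, where the $t_i$ are ratios of linear forms. The residue is the constant term of the Laurent expansion of the form with respect to $d\log t_0\wedge d\log t_1$. It is equivariant and does not change under cyclic rotation of the vertices. The residues at the three chambers containing an edge add up to zero. For a section of $\omega$ the residue is integral, and it reduces to the value at the triple point. So by lemma \ref{values}, a section whose residues are all even is divisible by $2$.

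A triple point of $\sY$, together with a component through it, is described by a triple $(j,f,i)$. Here $j\in J$, $f$ is a flag, $i$ is the type of the component, and $(j,f,i)\sim(\sigma j,\sigma f,i)$. For $f=(p,\ell)$, the triples $(j,f,i)$ and $(N_pj,\rho(f),i+1)$ describe the same point.

The residues of an eigenform can therefore be written $\eta^{-i}\varphi(j,f)$, where $\eta^3=1$ and $\varphi(N_pj,\rho(f))=\eta\varphi(j,f)$. Put $\varphi_n(j):=\varphi(j,f_n)$. By \eqref{rho},
$$\varphi_2(j)=\eta\varphi_1(j),\quad\varphi_3(j)=\eta^2\varphi_1(\iota j),\quad\varphi_4(j)=\eta^2\varphi_5(\iota j),\quad\varphi_6(j)=\eta\varphi_5(j-1).$$
Together with the sums over $E_O,E_{P_1},E_{Q_1}$, this yields
\begin{equation}\label{harm}
\begin{gathered}
\varphi_7(N_Qj)=\eta\varphi_7(j),\qquad\varphi_5(j)+\eta\varphi_5(j-1)=-\varphi_7(j),\\
\varphi_1(j)+\eta^2\varphi_1(\iota j)=-\varphi_5(j),\qquad\varphi_1(j)+\varphi_1(\sigma j)+\varphi_1(\sigma^2j)=0 .
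\end{gathered}
\end{equation}

\begin{lemma}\label{five}
We have $p_g(S')=5$ and $q(S')=0$. The space $W$ of reductions modulo $2$ of the sections of $\omega_\sY$ is spanned by:

i) a section $s_0$ with $\eta=1$, $\varphi_5=\varphi_7=0$, and $\varphi_1(j)\neq0$ exactly for $j=\infty,3$;

ii) the traces from $\FF_4$ to $\FF_2$ of the sections $s_{a,b}$, $a,b\in\FF_4$, with $\eta=\zeta^2$ and values
$$\begin{array}{c|cccccc}
j&\infty&0&1&2&3&4\\ \hline
\varphi_7&a&\zeta^2a&b&\zeta a&\zeta b&\zeta^2b\\
\varphi_5&\zeta^2a&\zeta a+\zeta^2b&a+\zeta^2b&a+\zeta b&\zeta^2(a+b)&\zeta a+b\\
\varphi_1&a+\zeta^2b&b&a+b&\zeta a+\zeta^2b&a+\zeta b&\zeta^2a+\zeta b
\end{array}$$
\end{lemma}

\begin{proof}
For $\eta=1$ we solve \eqref{harm} over $\ZZ_2$. Write $d_j=\varphi_5(j)$. The third equation gives $d_\infty=d_3$ and $d_0=d_1$. The first two give
$$2d_\infty=d_0+d_4=d_2+d_1,\qquad d_1+d_0=d_4+d_3=d_3+d_2 .$$
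So all $d_j$ are equal. Their sum is $-2\sum\varphi_1(j)=0$, whence $\varphi_5=\varphi_7=0$. The last two equations now leave only $\varphi_1(\infty)=-\varphi_1(3)$, the other values being zero. Thus the invariant part has rank one, and its generator reduces to $s_0$.

For $\eta=\zeta^2$ we solve \eqref{harm} over $\FF_4$. The first equation leaves two parameters $a,b$. The second and third determine $\varphi_5$ and $\varphi_1$ uniquely, because $\eta^5\ne1$ and $\eta^4\neq1$. The result is the table. The eigenspace has rank at least two, so it has rank exactly two and all the $s_{a,b}$ occur. The case $\eta=\zeta$ is conjugate to this one.
\end{proof}

\subsection{The canonical map}

\begin{thm}\label{main5}
The surface $S'$ has $p_g=5$, $q=0$, $K^2=54$. Its canonical map is a finite birational morphism onto a surface of degree $54$ in $\PP^4$.
\end{thm}

\begin{proof}
Put $\xi_1=yz(y+z)$, $\xi_2=zx(z+x)$, $\xi_3=xy(x+y)$. For a matrix $\mathsf M$, the quartic $(\xi_1,\xi_2,\xi_3)\,\mathsf M\,\bx$ is a section of $H+H'$. Its value at $(p,\ell)$ is $\ell\,\mathsf M\,p$, where $\ell$ stands for the row of coefficients of the line.

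The special fibre has three components with $j=\infty$ and three with $j=1$. On a component of type $0$, the value of $s_{a,b}$ at $\sigma^rf_n$ is $\varphi_n(\sigma^{-r}j)$. Comparing values, we see that $s_{a,b}$ is given there by
$$\mathsf M_\infty=\begin{pmatrix}0&\zeta b&a+\zeta^2b\\ \zeta a&0&\zeta^2a\\ a&\zeta^2a+b&\zeta(a+b)\end{pmatrix},\qquad
\mathsf M_1=\begin{pmatrix}\zeta a&\zeta^2b&\zeta^2a+\zeta b\\ a+\zeta b&0&\zeta a\\ b&\zeta(a+b)&0\end{pmatrix}.$$
For the other types these matrices are multiplied by a power of $\zeta$. The section $s_0$ is $\xi_3z$ for $j=\infty$, and zero for $j=1$. Decomposing the coefficients of $a$ and $b$ in the basis $1,\zeta$, we find that the restriction of $W$ contains
\begin{align}
&\xi_3z,\quad\xi_1(y+z),\quad\xi_1z+\xi_3y,\quad\xi_2z+\xi_3x&&\text{for }j=\infty,\label{jinf}\\
&\xi_1z+\xi_2x,\quad\xi_1y+\xi_3x&&\text{for }j=1.\label{jone}
\end{align}

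{\bf First step: $W$ has no base points.}
The table has no zero entry, so no triple point is a base point. On a double curve $W$ has degree one and is defined over $\FF_2$, and the rational points of the curve are its triple points. So $W$ maps each double curve isomorphically onto a line.

For $j=\infty$, the section $\xi_3z$ has no zero in the interior. For $j=1$, divide the two forms \eqref{jone} by $z$ and $y$ respectively. The sum of the quotients is $x^2(y+z)$, which has no zero in the interior.

Hence the sections of $\omega_\sY$ define a morphism $\Phi:\sY\to\PP^4_{\ZZ_2}$. It is finite, since $\omega_\sY$ is ample.

{\bf Second step: a fibre consisting of one point.}
We record the image of a triple point by the values of $s_0$ and $s_{a,b}$. The point $o=(\infty,f_1,0)$ has the $\FF_2$-rational image $(1;\,a+\zeta^2b)$. The six triple points with $s_0\ne0$ have the distinct images $(1;\,\zeta^i(a+\zeta^2b))$ and $(1;\,\zeta^i(a+\zeta b))$. The points of the double curves other than triple points have images which are not rational.

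Suppose that an interior point with $s_0\ne0$ has a rational image. Then $j=\infty$, and the ratios of the forms \eqref{jinf} to $\xi_3z$ lie in $\FF_2$. Put $x=1$ and $r=y+z$. Since $\xi_1(y+z)\neq0$, we must have $\xi_1(y+z)=\xi_3z$. This means $y=1+r^2$ and $z=1+r+r^2$; in particular $r\ne1$. The other two ratios are then
$$\frac{1+r+r^2+r^3+r^4}{r+r^2+r^3},\qquad\frac{1+r+r^4}{r+r^4}.$$
Neither can equal $1$, and they cannot both vanish because the numerators are coprime. So $o$ is the only point of its fibre.

{\bf Third step: this fibre is reduced.}
The point $o$ is also described by $(\infty,f_2,1)$ and $(3,f_3,2)$. The three double curves through $o$ therefore contain respectively the points $(0,f_1,0)$, $(\infty,f_4,1)$ and $(3,f_4,2)$. Their images are
$$(0;\,b),\qquad(0;\,\zeta(a+b)),\qquad(0;\,\zeta^2a),$$
which are linearly independent over $\FF_2$. So the three image lines through $\Phi(o)$ span a $\PP^3$. The Zariski tangent space of the special fibre at $o$ is spanned by the three curves, hence it is mapped injectively.

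By Nakayama's lemma, the finite morphism $\Phi$ is a closed immersion over an open neighbourhood of $\Phi(o)$ in $\PP^4_{\ZZ_2}$. As $\sY$ is flat over $\ZZ_2$, the preimage of this neighbourhood meets $S'$. So the canonical morphism of $S'$ is birational onto its image, which has degree $K_{S'}^2=54$.
\end{proof}

\end{document}
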